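\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pmin}{\hat{P}_{min}}
\newcommand{\Pnon}{\hat{P}_{nonmin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of Page's theorem on the\\ Frobenius complexity of Hibi rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Page's formula for the limit Frobenius complexity of an $\omega^{(-1)}$-level Hibi ring. The proof also yields an explicit lower bound in fixed characteristic, which is attained by a family of Segre products.
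\end{abstract}

\section{Introduction}

The $p^{-e}$-linear maps on a ring $R$ of characteristic $p$ form a graded ring under composition, the total Cartier algebra. Enescu and Yao \cite{EY1} introduced the Frobenius complexity $cx_F(R)$ to record how quickly this algebra acquires new generators, and they determined its limit as $p\to\infty$ for Segre products of two polynomial rings \cite{EY2}. Page \cite{Page} extended their result to the non-Gorenstein Hibi rings which are $\omega^{(-1)}$-level, meaning that the anticanonical module is generated in a single degree. Miyazaki \cite{Miy} later found the limit for all non-Gorenstein Hibi rings. We give a short proof of Page's theorem, in the following sharper form.

\begin{mainthm}[Theorem \ref{main}]
Let $P$ be a finite poset whose Hibi ring $R=\mathcal{R}_{\mathbb{F}_p}[\mathcal{I}(P)]$ is $\omega^{(-1)}$-level and not Gorenstein. Let $m$ be the number of elements of $P$ lying on no maximal chain of minimal length. Then for every prime $p>m$,
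\[
\log_p\binom{p+m-1}{m}\le cx_F(R)\le m .
\]
In particular, $\lim_{p\to\infty}cx_F(R)=m$.
\end{mainthm}

The difficulty lies in the lower bound. Page obtains it from a special chain in $P$. The existence of this chain is the longest step of \cite{Page}: it rests on a description of minimal generators by mixed paths, followed by a construction with many cases. Miyazaki describes the generators by certain reduced zigzag sequences, attaches a polytope to each sequence, and estimates the complexities arising from the Ehrhart rings of these polytopes.

Two observations let us do without this machinery. First, the chain is found in a few lines by applying the level hypothesis to one monomial, whose exponents are $0$, $-1$ and $-2$ (Proposition \ref{chain}). Second, enough new generators can be written down by the single formula \eqref{digits}. Along a linear extension, we let the leading base $p$ digit decrease and all the other digits increase. This replaces the decomposition into strings and the dyadic estimates of \cite{Page}, and no dimension or analytic spread has to be computed.

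The remaining ideas come from earlier work. The use of base $p$ digits to detect new generators goes back to \cite{EY1,EY2}. The obstruction given by increasing remainders along a chain is due to Page \cite[Proposition 4.9]{Page}, as is the rounding argument in Section 3 \cite[Proposition 3.2]{Page}. We prove both in the form we need, and quote only standard facts about toric rings, which are stated in Section 2.

\section{Background}

\subsection{Frobenius complexity}

Let $R$ be an $F$-finite ring of characteristic $p$. Write $\mathcal{C}^e(R)$ for the set of additive maps $\psi:R\to R$ with $\psi(r^{p^e}s)=r\psi(s)$ for all $r,s\in R$. It is an $R$-module, with $r$ sending $\psi$ to the map $s\mapsto\psi(rs)$.

\begin{definition}[\cite{EY1,Page}]
For $e\ge1$, let $c_e$ be the minimal number of generators of the $R$-module
\[
\mathcal{C}^e(R)\Big/\sum_{0<e'<e}\mathcal{C}^{e-e'}(R)\circ\mathcal{C}^{e'}(R).
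\]
The \textbf{Frobenius complexity} of $R$ is $cx_F(R)=\inf\{\alpha>0 : c_e=O(p^{\alpha e})\}$.
\end{definition}

For a Hibi ring these modules are graded, so $c_e$ is unchanged if we localize or complete at the homogeneous maximal ideal.

\subsection{Hibi rings}

Let $\hat P$ be the finite poset $P$ together with a new least element $-\infty$ and a new greatest element $\infty$. Write $u\lessdot v$ when $v$ covers $u$. Let $\Lambda$ be the lattice of maps $\xi:\hat P\to\mathbb{Z}$ with $\xi(\infty)=0$. Each $\xi\in\Lambda$ gives a Laurent monomial $x^\xi=t^{\xi(-\infty)}\prod_{v\in P}x_v^{\xi(v)}$, to which we assign the degree $\xi(-\infty)$. For $n\ge0$, put
\[
X_n=\{\xi\in\Lambda : \xi(v)-\xi(u)\le n\text{ whenever }u\lessdot v\text{ in }\hat P\}.
\]
Thus $X_n+X_{n'}\subseteq X_{n+n'}$, and $X_0$ consists of the order-reversing maps in $\Lambda$.

The \textbf{Hibi ring} $R=\mathcal{R}_{\mathbb{F}_p}[\mathcal{I}(P)]$ is the $\mathbb{F}_p$-span of the $x^\nu$ with $\nu\in X_0$. It is a standard graded, normal, Cohen--Macaulay toric ring \cite{Hibi}. The facets of its cone are given by the primitive linear forms $\xi(u)-\xi(v)$ with $u\lessdot v$ \cite{Sta}. The usual descriptions of the multiples of the canonical divisor \cite[Sections 3.4 and 4.3]{Ful} and of the $p^{-e}$-linear maps \cite[Section 4]{Pay} on a normal toric variety therefore read as follows.

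\begin{theorem}\label{toric}
Let $R$ be a Hibi ring over $\mathbb{F}_p$, with canonical ideal $\omega$.
\begin{enumerate}
\item The monomials $x^\xi$ with $\xi\in X_n$ form an $\mathbb{F}_p$-basis of the divisorial power $\omega^{(-n)}$.
\item The maps $\pi^e_\xi$ with $\xi\in X_{p^e-1}$ form an $\mathbb{F}_p$-basis of $\mathcal{C}^e(R)$. Here $\pi^e_\xi(x^\nu)=x^{(\nu+\xi)/p^e}$ if $\nu+\xi\in p^e\Lambda$, and $\pi^e_\xi(x^\nu)=0$ otherwise.
\end{enumerate}
\end{theorem}

\begin{definition}
An element $\xi\in X_{p^e-1}$ \textbf{splits} if, for some $q=p^{e'}$ with $0<e'<e$, we have
\[
\xi=\xi'+q\xi''\quad\text{with }\xi'\in X_{q-1}\text{ and }\xi''\in X_{p^e/q-1}.
\]
\end{definition}

\begin{corollary}\label{count}
The number $c_e$ counts the $\xi\in X_{p^e-1}$ which do not split and for which $x^\xi$ is a minimal generator of $\omega^{(1-p^e)}$.
\end{corollary}

\begin{proof}
Evaluating on monomials gives $\pi^{e''}_{\xi''}\circ\pi^{e'}_{\xi'}=\pi^{e'+e''}_{\xi'+p^{e'}\xi''}$ (compare \cite[Theorem 3.3]{KSSZ}). So $\pi^e_\xi\mapsto x^\xi$ is an isomorphism of $R$-modules $\mathcal{C}^e(R)\cong\omega^{(1-p^e)}$, and it carries the span of the products of maps of lower degree onto the span of the $x^\xi$ for which $\xi$ splits. Now apply the graded Nakayama lemma.
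\end{proof}

\section{Generators of $\omega^{(-n)}$}

For $u\le v$ in $\hat P$, let $\dist(u,v)$ be the least length of a saturated chain from $u$ to $v$. Let $\Pmin$ be the union of the shortest saturated chains from $-\infty$ to $\infty$, and let $\Pnon$ be its complement in $\hat P$. Then $m=|\Pnon|$. Put
\[
h(v)=-\dist(v,\infty).
\]
We have $h\in X_1$, because $\dist(u,\infty)\le1+\dist(v,\infty)$ whenever $u\lessdot v$.

Adding the inequalities that define $X_n$ along shortest chains gives
\begin{equation}\label{bounds}
nh(v)\le\xi(v)\le\xi(-\infty)+n\dist(-\infty,v)\qquad(\xi\in X_n,\ v\in\hat P).
\end{equation}
Hence the monomials of lowest degree in $\omega^{(-n)}$ are indexed by
\[
L_n=\{\xi\in X_n:\xi(-\infty)=nh(-\infty)\},
\]
a set which contains $nh$. Having lowest degree, they are all minimal generators. For $\xi\in L_n$, \eqref{bounds} becomes
\begin{equation}\label{box}
0\le\xi(v)-nh(v)\le n\bigl(\dist(-\infty,v)+\dist(v,\infty)-\dist(-\infty,\infty)\bigr).
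\end{equation}
In particular, \emph{every $\xi\in L_n$ agrees with $nh$ on $\Pmin$.}

\begin{definition}[\cite{Page}]
The ring $R$ is \textbf{$\omega^{(-1)}$-level}, or anticanonical level, if all minimal generators of $\omega^{(-1)}$ have the same degree.
\end{definition}

That degree must be the lowest one, so the condition says that $X_1=L_1+X_0$.

\begin{proposition}\label{level}
If $R$ is $\omega^{(-1)}$-level, then $X_n=L_n+X_0$ for all $n\ge1$. Thus the minimal monomial generators of $\omega^{(-n)}$ are exactly the $x^\xi$ with $\xi\in L_n$.
\end{proposition}

\begin{proof}
For $\xi\in X_n$, Hermite's identity, applied pointwise, gives $\xi=\sum_{j=0}^{n-1}\lfloor(\xi+j)/n\rfloor$. Each summand vanishes at $\infty$ and rises by at most $1$ along each cover relation, so it lies in $X_1=L_1+X_0$. Finally, a sum of $n$ elements of $L_1$ lies in $L_n$.
\end{proof}

\section{Frobenius complexity in the anticanonical level case}

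The upper bound will follow at once from Section 3. For the lower bound we need the following version of \cite[Proposition 4.8]{Page}. We first show how it is used, and prove it at the end of the section.

\begin{proposition}\label{chain}
If $R$ is $\omega^{(-1)}$-level and not Gorenstein, there is a chain $v_0\lessdot v_1\lessdot\dots\lessdot v_k$ with $k\ge1$ such that
\[
v_0\in\Pmin,\qquad v_1,\dots,v_k\in\Pnon,\qquad h(v_k)>h(v_0).
\]
\end{proposition}

Write $[a]_q\in\{0,\dots,q-1\}$ for the remainder of an integer $a$ modulo $q$.

\begin{proposition}\label{nosplit}
Let $v_0\lessdot\dots\lessdot v_k$ be such a chain, and let $\xi=(p^e-1)h+N$ belong to $L_{p^e-1}$. Suppose that
\[
0<[N(v_1)]_q<\dots<[N(v_k)]_q\qquad\text{for all }q=p^{e'}\text{ with }0<e'<e.
\]
Then $\xi$ does not split.
\end{proposition}

\begin{proof}
Suppose that $\xi=\xi'+q\xi''$ is a splitting, and put
\[
\eta=\xi'+h=p^eh+N-q\xi''.
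\]
Then $\eta\in X_q$ and $\eta\equiv N\pmod q$. We have $N(v_0)=0$ by \eqref{box}, and $q\xi''\ge(p^e-q)h$ by \eqref{bounds}, so $\eta(v_0)\le qh(v_0)$. Also $\eta(v_k)\ge qh(v_k)$ by \eqref{bounds}. Since $h(v_k)>h(v_0)$, it follows that $\eta(v_k)-\eta(v_0)\ge q$.

Now let $r_i=[N(v_i)]_q$, so that $0=r_0<r_1<\dots<r_k<q$. The integer $\eta(v_i)-\eta(v_{i-1})$ is at most $q$, and it is congruent modulo $q$ to the positive integer $r_i-r_{i-1}$. It is therefore at most $r_i-r_{i-1}$. Summing over $i$ gives $\eta(v_k)-\eta(v_0)\le r_k<q$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Suppose that $R=\mathcal{R}_{\mathbb{F}_p}[\mathcal{I}(P)]$ is $\omega^{(-1)}$-level and not Gorenstein, and let $m=|\Pnon|$. For $p>m$ we have
\[
\log_p\binom{p+m-1}{m}\le cx_F(R)\le m .
\]
Consequently $\lim_{p\to\infty}cx_F(R)=m$.
\end{theorem}

\begin{proof}
Fix a chain as in Proposition \ref{chain}; in particular $m\ge1$. Let $e\ge2$ and $n=p^e-1$.

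\medskip\noindent\textbf{Upper bound:} By \eqref{box}, an element of $L_n$ has prescribed values on $\Pmin$, and $O(n)$ possible values at each of the other $m$ elements. Corollary \ref{count} and Proposition \ref{level} give $c_e\le|L_n|=O(p^{me})$.

\medskip\noindent\textbf{Lower bound:} List $\Pnon$ as $w_1,\dots,w_m$ in such a way that $w_i<w_{i'}$ implies $i<i'$. For each $j=1,\dots,e-2$, choose integers
\[
0\le a_{1,j}\le a_{2,j}\le\dots\le a_{m,j}\le p-1.
\]
Define $N$ to be zero on $\Pmin$, and set
\begin{equation}\label{digits}
N(w_i)=i+a_{i,1}\,p+\dots+a_{i,e-2}\,p^{e-2}+(m-i)\,p^{e-1}.
\end{equation}
Since $p>m$, this is a base $p$ expansion. Hence $0\le N\le n$, and we obtain $\binom{p+m-1}{m}^{e-2}$ different maps $N$. We claim that each $\xi=nh+N$ lies in $L_n$ and does not split.

The leading digits show that $N(w_1)>\dots>N(w_m)$. Let $u\lessdot v$. If $N(v)\le N(u)$, then $\xi(v)-\xi(u)\le n$ because $h\in X_1$. If $N(v)>N(u)$, we must have $u\in\Pmin$ and $v\in\Pnon$. Then $h(v)\le h(u)$, since otherwise $\dist(v,\infty)=\dist(u,\infty)-1$, and a shortest chain from $-\infty$ to $\infty$ through $u$ could be continued through $v$. So in this case $\xi(v)-\xi(u)\le N(v)\le n$. As $N$ vanishes at $\pm\infty$, we conclude that $\xi\in L_n$.

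For $q=p^{e'}$ with $0<e'<e$, reducing \eqref{digits} modulo $q$ discards the leading digit and keeps the units digit $i$. The digits in between are weakly increasing in $i$, so
\[
0<[N(w_1)]_q<\dots<[N(w_m)]_q .
\]
Since $v_1,\dots,v_k$ is a subsequence of $w_1,\dots,w_m$, Proposition \ref{nosplit} shows that $\xi$ does not split.

By Corollary \ref{count} we get $c_e\ge\binom{p+m-1}{m}^{e-2}$, which proves the lower bound. Finally, $\binom{p+m-1}{m}\ge p^m/m!$, so $m-\log_p(m!)\le cx_F(R)\le m$, and the limit follows.
\end{proof}

\begin{example}
Let $m\ge2$, and let $P$ be the disjoint union of a point and a chain with $m$ elements. Then $R$ is the Segre product of polynomial rings in $2$ and $m+1$ variables. It is $\omega^{(-1)}$-level and not Gorenstein \cite{Page}, and $|\Pnon|=m$. Enescu and Yao \cite{EY2} computed that $cx_F(R)=\log_p\binom{p+m-1}{m}$, so the lower bound of Theorem \ref{main} is attained.
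\end{example}

It remains to find the chain.

\begin{proof}[Proof of Proposition \ref{chain}]
If $\Pnon$ were empty, then \eqref{box} would give $L_1=\{h\}$. Since $X_1=L_1+X_0$, the module $\omega^{(-1)}$ would be principal, and $R$ would be Gorenstein. So some saturated chain from $-\infty$ to $\infty$ meets $\Pnon$. Its ends lie in $\Pmin$, so it has a segment
\[
v_0\lessdot v_1\lessdot\dots\lessdot v_k\lessdot v_{k+1},\qquad k\ge1,
\]
with $v_0,v_{k+1}\in\Pmin$ and $v_1,\dots,v_k\in\Pnon$. Define $\xi\in\Lambda$ by
\[
\xi(v)=\begin{cases}
\phantom{-}0&\text{if }v\ge v_{k+1},\\
-2&\text{if }v\le v_0,\\
-1&\text{otherwise.}
\end{cases}
\]
If $\xi(v)-\xi(u)=2$, then $u<v_1<v$, so $v$ does not cover $u$. Thus $\xi\in X_1$, and we may write $\xi=\lambda+\nu$ with $\lambda\in L_1$ and $\nu\in X_0$. Since $\lambda$ agrees with $h$ on $\Pmin$ and $\nu$ is order-reversing,
\[
2=\xi(v_{k+1})-\xi(v_0)\le h(v_{k+1})-h(v_0)\le 1+h(v_k)-h(v_0).
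\]
Hence $h(v_k)>h(v_0)$.
\end{proof}

\section{Remarks on the non anticanonical level case}

The lower bound uses the level hypothesis only to produce the chain of Proposition \ref{chain}. It therefore holds for every poset that has such a chain. The upper bound can fail without the hypothesis, because there are then minimal generators outside $L_n$: Page \cite[Section 5]{Page} gives a poset with $m=1$ whose limit Frobenius complexity is $2$. For an arbitrary non-Gorenstein Hibi ring, the limit is one less than the analytic spread of $\omega^{(-1)}$. This is the theorem of Miyazaki \cite{Miy} mentioned in the introduction, which we neither use nor reprove here.

\begin{thebibliography}{9}

\bibitem{EY1}
Enescu, F., Yao, Y., 2016. The Frobenius complexity of a local ring of prime characteristic. J. Algebra 459, 133--156.

\bibitem{EY2}
Enescu, F., Yao, Y., 2018. On the Frobenius complexity of determinantal rings. J. Pure Appl. Algebra 222 (2), 414--432.

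\bibitem{Ful}
Fulton, W., 1993. Introduction to Toric Varieties. Princeton University Press.

\bibitem{Hibi}
Hibi, T., 1987. Distributive lattices, affine semigroup rings and algebras with straightening laws. In: Commutative Algebra and Combinatorics. Adv. Stud. Pure Math. 11, North-Holland, pp. 93--109.

\bibitem{KSSZ}
Katzman, M., Schwede, K., Singh, A. K., Zhang, W., 2014. Rings of Frobenius operators. Math. Proc. Camb. Phil. Soc. 157 (1), 151--167.

\bibitem{Miy}
Miyazaki, M., 2020. Fiber cones, analytic spreads of the canonical and anticanonical ideals and limit Frobenius complexity of Hibi rings. J. Math. Soc. Japan 72 (3). arXiv:1804.01046.

\bibitem{Page}
Page, J., 2019. The Frobenius complexity of Hibi rings. J. Pure Appl. Algebra 223 (2). arXiv:1706.04992.

\bibitem{Pay}
Payne, S., 2009. Frobenius splittings of toric varieties. Algebra Number Theory 3 (1). arXiv:0802.4302.

\bibitem{Sta}
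Stanley, R. P., 1986. Two poset polytopes. Discrete Comput. Geom. 1, 9--23.

\end{thebibliography}

\end{document}
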